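\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist[enumerate,1]{label=\textnormal{(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prb}[thm]{Problem}

\newcommand{\smp}{\textnormal{SMP}}
\newcommand{\expr}{\textnormal{EXPR}}
\newcommand{\ext}{\textnormal{EXT}}
\newcommand{\sat}{\textnormal{SAT}}
\newcommand{\np}{\textnormal{NP}}
\newcommand{\nexp}{\textnormal{NEXPTIME}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\dproblem}[3]{\begin{quote}#1\\ Input: #2\\ Problem: #3\end{quote}}

\begin{document}
\title[Constraint languages with NEXPTIME-complete SMP]{On constraint languages with NEXPTIME-complete subpower membership problem}
\author{Claude}
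\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a fixed finite constraint language. Its subpower membership problem (SMP) asks whether given tuples generate another tuple under the polymorphisms of $\Gamma$. Its expressibility problem asks whether a given relation is primitive positive definable from $\Gamma$. We show that every NP-hard problem in NEXPTIME is polynomial-time Turing equivalent to both problems for some $\Gamma$. We construct a language on three elements whose SMP is NEXPTIME-complete and whose expressibility problem is coNEXPTIME-complete. For algebras with finitely many basic operations, we obtain SMPs that are complete for each level of the polynomial hierarchy.
\end{abstract}
\maketitle

\section{Introduction}

This paper studies which complexities the subpower membership problem can have. The problem was introduced by Willard in 2007 (see \cite{St}). For a fixed finite algebra $A$ it reads as follows.
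\dproblem{$\smp(A)$}{$a_1,\dots,a_k,b\in A^n$}{Does $b$ belong to the subalgebra $\gen{a_1,\dots,a_k}$ of $A^n$?}
If $A$ has finitely many basic operations, then $\smp(A)$ is in EXPTIME, and Kozik \cite{Ko} showed that it can be EXPTIME-complete. It is in PSPACE for semigroups \cite{BKMS} and in NP for algebras with a cube term \cite{BMS}. Steindl \cite{St} proved a P/NP-complete/PSPACE-complete trichotomy for combinatorial Rees matrix semigroups with adjoined identity. There are also classifications for commutative semigroups \cite{BKMS}, bands \cite{Bands} and inverse semigroups \cite{FSTW}. In all these results the intractable cases are complete for NP, PSPACE or EXPTIME. Steindl \cite{St} asked whether any other class can occur.

His motivation was constraint satisfaction. A \emph{constraint language} $\Gamma$ is a finite set of relations on a finite set $D$. Its \emph{polymorphisms} are the operations on $D$ that preserve these relations, and they are the basic operations of its \emph{polymorphism algebra}. We write $\smp(\Gamma)$ for the SMP of this algebra. The polymorphisms need not be finitely generated, so the EXPTIME bound does not apply. Guessing the table of a $k$-ary polymorphism puts $\smp(\Gamma)$ in NEXPTIME.

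A relation is \emph{pp-definable} from $\Gamma$ if it can be defined from $\Gamma$ and equality by conjunction and existential quantification. A nonempty relation $R$ is pp-definable if and only if $\gen R=R$ \cite{BKKR,Ge}. This links the SMP to the \emph{expressibility problem}.
\dproblem{$\expr(\Gamma)$}{a nonempty relation $R\subseteq D^n$, as a list of tuples}{Is $R$ pp-definable from $\Gamma$?}
Willard \cite{Wi} proved that expressibility is coNEXPTIME-complete when $\Gamma$ is part of the input, even on a fixed domain. Ten Cate and Dalmau \cite{CD} proved the same for a fixed signature and unbounded domains. These results leave open the case of a fixed language, for which we know of no earlier hardness result.

The constraint satisfaction problem of a fixed language is always in P or NP-complete \cite{Bu,Zh}. Our main result, proved in Sections~\ref{sec:schemes}--\ref{sec:hide}, shows that the two problems above behave very differently. Above NP, they realize every degree that their upper bound permits.

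\begin{thm}\label{thm:degrees}
For every $L\in\nexp$ there is a constraint language $\Gamma$ such that
\begin{enumerate}
\item $L$ is polynomial-time many-one reducible to $\smp(\Gamma)$ and to the complement of $\expr(\Gamma)$;
\item $\smp(\Gamma)$ and $\expr(\Gamma)$ are decidable in polynomial time with oracles for $L$ and $\sat$.
\end{enumerate}
In particular, if $L$ is \np-hard, then $L$, $\smp(\Gamma)$ and $\expr(\Gamma)$ are polynomial-time Turing equivalent.
\end{thm}

Throughout, completeness refers to polynomial-time many-one reductions.

\begin{clr}\label{clr:classes}
Let $\cC$ be $\Sigma_i^p$ or $\Pi_i^p$ with $i\ge2$, or one of \textnormal{PSPACE}, \textnormal{EXPTIME}, \nexp. There is a constraint language $\Gamma$ such that $\smp(\Gamma)$ is $\cC$-complete and $\expr(\Gamma)$ is $\textnormal{co}\cC$-complete.
\end{clr}

In Section~\ref{sec:three} we attain the maximal complexity on the smallest possible domain.

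\begin{thm}\label{thm:three}
There is a constraint language $\Gamma$ on three elements such that $\smp(\Gamma)$ is \nexp-complete and $\expr(\Gamma)$ is \textnormal{coNEXPTIME}-complete.
\end{thm}

On two elements every clone is finitely generated \cite{Po}. There $\expr(\Gamma)$ is in P, since it suffices to test closure under the generators.

In Section~\ref{sec:finite} we answer Steindl's question for the algebras he considered.

\begin{thm}\label{thm:ph}
Let $\cC$ be $\Sigma_i^p$ or $\Pi_i^p$ with $i\ge1$. There is a finite algebra $A$ with finitely many basic operations such that $\smp(A)$ is $\cC$-complete.
\end{thm}

The idea of placing an exponentially large computation in a direct product comes from \cite{Ko,Wi}. Results analogous to Theorem~\ref{thm:degrees} for constraint satisfaction on infinite domains were obtained in \cite{BG}.

The main difficulty in Theorem~\ref{thm:degrees} is the upper bound. An instance may prescribe a polymorphism at arbitrary points. It can thereby forge steps of the simulation, or ask about intermediate results that are harder to compute than $L$. We confine each forgery to a single tuple of variables, and we hide the intermediate results by secret sharing. The second step adapts the multiplication of shares in \cite{ISW} and the parity formulas of \cite{Ts}. It is a simple relative of the locally simulatable encodings used in zero-knowledge proofs, see \cite{GOS}.

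\section{Schemes and constraint languages}\label{sec:schemes}

In this section we replace $\smp(\Gamma)$ by a more flexible problem.

Let $[k]:=\{1,\dots,k\}$. We call $c\in X^K$ a \emph{string} and $j\in K$ a \emph{row}. Strings $c_1,\dots,c_r$ \emph{satisfy} $\rho\subseteq X^r$ if $(c_1(j),\dots,c_r(j))\in\rho$ for every row $j$. The \emph{columns} of $a_1,\dots,a_k\in D^n$ are the strings $c_i:=(a_1(i),\dots,a_k(i))$. Thus $b\in\gen{a_1,\dots,a_k}$ if and only if some polymorphism $f$ has $f(c_i)=b(i)$ for all $i\in[n]$.

\begin{lma}\label{lma:expr}
From $R$ one can compute in polynomial time a list of instances of $\smp(\Gamma)$ such that $R\ne\gen R$ if and only if one of them is positive.
\end{lma}

\begin{proof}
Let $R_i$ be the projection of $R$ to the first $i$ coordinates. Then $\gen{R_i}$ is the corresponding projection of $\gen R$. If $b\in\gen R\setminus R$, consider the shortest prefix of $b$ that is not a prefix of a member of $R$. It follows that $R\neq\gen R$ if and only if $(a,d)\in\gen{R_i}\setminus R_i$ for some $i\in[n]$, $a\in R_{i-1}$ and $d\in D$.
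\end{proof}

A \emph{scheme} $\cS$ over a finite alphabet $X$ with $|X|\ge2$ is a finite set of pairs $(\rho,\sigma)$, where $\rho\subseteq X^r$ and $\varnothing\ne\sigma\subseteq\{0,1\}^r$ for some $r\ge1$. A map $h\colon X^K\to\{0,1\}$ is a \emph{solution} if, for each $(\rho,\sigma)\in\cS$,
\[ (h(c_1),\dots,h(c_r))\in\sigma\quad\text{whenever $c_1,\dots,c_r$ satisfy $\rho$.} \]
\dproblem{$\ext(\cS)$}{$k,n\ge1$ and \emph{pins} $(c_1,b_1),\dots,(c_n,b_n)\in X^k\times\{0,1\}$}{Is there a solution $h$ with $h(c_i)=b_i$ for all $i\in[n]$?}
An instance is \emph{short} if $n\le1+\log_2k$.

\begin{lma}\label{lma:proj}
Let $Z$ and $J$ be finite sets with $|Z|\ge2$, let $P\ne\varnothing$, and let $g\colon P\times Z^J\to Z$. Suppose that
\[ (g(p_1,u_1),\dots,g(p_r,u_r))\in\theta \]
for all $r\le3$, all nonempty $\theta\subseteq Z^r$, all $p_1,\dots,p_r\in P$, and all $u_1,\dots,u_r$ that satisfy $\theta$. Then there is $j\in J$ with $g(p,u)=u(j)$ for all $p,u$.
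\end{lma}

\begin{proof}
Taking equality for $\theta$ shows that $g$ does not depend on $p$. Name two elements of $Z$ as $0$ and $1$. Then $g$ preserves $\{0,1\}$ and the graphs of the Boolean operations. So it restricts to a homomorphism of Boolean algebras $\{0,1\}^J\to\{0,1\}$, which is evaluation at some $j\in J$. For $z\in Z$, it also preserves the graph of the indicator function $\chi_z\colon Z\to\{0,1\}$. Hence $\chi_z(g(u))=\chi_z(u(j))$ for all $z$.
\end{proof}

\begin{prp}\label{prp:transfer}
For every scheme $\cS$ there is a constraint language $\Gamma$ with the following polynomial-time reductions:
\begin{enumerate}
\item a many-one reduction from $\ext(\cS)$ to $\smp(\Gamma)$;
\item a many-one reduction from the short instances of $\ext(\cS)$ to the complement of $\expr(\Gamma)$;
\item an algorithm that, given an instance of $\smp(\Gamma)$, either rejects it correctly or lists instances of $\ext(\cS)$ that are all positive if and only if the given instance is.
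\end{enumerate}
\end{prp}

\begin{proof}
Let $D$ be the disjoint union of $X$ and $Y:=\{0,1\}$. Let $\Gamma$ consist of
\begin{enumerate}[label=(\arabic*)]
\item $\rho\cup\sigma$ for $(\rho,\sigma)\in\cS$;
\item $X^2\cup Y^2$;
\item $\theta\cup Y^r$ for $\theta\subseteq X^r$ and $r\le3$;
\item $\{(x,x,z)\mid x\in X,\ z\in X^r\}\cup\{(y,y',z)\in Y^{2+r}\mid y=y'\text{ or }z\in\theta\}$ for $\theta\subseteq Y^r$ and $r\le3$.
\end{enumerate}
The set $D^k$ splits into \emph{blocks} $X^I\times Y^J$, where $I\subseteq[k]$ and $J=[k]\setminus I$. Strings that satisfy a relation of $\Gamma$ lie in a common block. So a polymorphism can be chosen independently on each block.

We claim that the possible restrictions $f$ to a block are exactly the projections and the maps $f(p,y)=h(p)$, where $h\colon X^I\to Y$ is a solution. These maps preserve (1)--(4) by inspection.

Conversely, by (2) the image of $f$ lies in $X$ or in $Y$. If it lies in $X$, then (3) and Lemma~\ref{lma:proj} show that $f$ is a projection. Assume it lies in $Y$. If $f(p,y)\ne f(p,y')$ for some $p,y,y'$, use these two strings as the first two arguments in (4). This gives the hypothesis of Lemma~\ref{lma:proj} with $Z=Y$ and $P=X^I$, so $f$ is again a projection. Otherwise $f(p,y)=h(p)$ for some $h$. Since each $\sigma$ is nonempty, (1) shows that $h$ is a solution. The claim is proved.

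(a) Given pins $(c_i,b_i)$, let $a_1,\dots,a_k\in X^n$ have the columns $c_1,\dots,c_n$, and let $b:=(b_1,\dots,b_n)$. By the claim, $b\in\gen{a_1,\dots,a_k}$ if and only if the instance is positive.

(b) Let $R:=\{a_1,\dots,a_k\}\cup(Y^n\setminus\{b\})$. For a short instance $|R|\le3k$. All columns of $R$ lie in one block. By the claim, $\gen R\subseteq R\cup\{b\}$, and $b\in\gen R$ if and only if the instance is positive.

(c) Consider each block that contains a column. If the values prescribed there agree with a projection, nothing is required. Otherwise they must lie in $Y$, and restricting the columns to $I$ must give a positive instance of $\ext(\cS)$. For $I=\varnothing$ this is checked directly. On all other blocks we use a projection.
\end{proof}

\section{Simulating automatic formulas}\label{sec:auto}

In this section we construct schemes that simulate exponentially large formulas, and we determine what arbitrary pins can do to the simulation.

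An \emph{automatic family} $F$ of width $q\ge2$ consists of a finite alphabet $\Delta$, finitely many nonempty relations $\sigma\subseteq\{0,1\}^q$, and for each $\sigma$ a regular language $L_\sigma$ over $\{0,1\}\times\Delta^q$. For $v\in\{0,1\}^m$, the formula $F(v)$ has Boolean variables $x_d$ with \emph{names} $d\in\Delta^m$. It contains the constraint $\sigma(x_{d_1},\dots,x_{d_q})$ if and only if $v,d_1,\dots,d_q$, read in parallel, form a word of $L_\sigma$. Constraints of smaller arity are padded with dummy arguments.

A name may have several tracks, and it may store a constant amount of further information by repeating it in each position. Equality of tracks, the successor relation on numerals, and the tests for the least and the greatest numeral are all regular.
\dproblem{$\sat^+(F)$}{a word $v$, and a list $H$ of Boolean constraints of arity at most $q$ on variables of $F(v)$ and additional variables}{Is $F(v)\wedge H$ satisfiable?}

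\begin{prp}\label{prp:sim}
For every automatic family $F$ there is a scheme $\cS$ with the following properties.
\begin{enumerate}
\item If $|v|+2$ is a power of $2$, one can compute from $v$ in polynomial time a short instance of $\ext(\cS)$ that is positive if and only if $F(v)$ is satisfiable.
\item A polynomial-time algorithm with an \np{} oracle, given an instance of $\ext(\cS)$, either decides it or outputs an equivalent instance of $\sat^+(F)$.
\end{enumerate}
\end{prp}

\begin{proof}
We may assume that $F(v)$ contains the trivial implication $x_d\to x_d$ for every name $d$. Fix a deterministic automaton with initial state $p_0$ whose state determines membership in every $L_\sigma$.

\emph{The scheme.} Let $\Lambda:=\{\triangleright,\triangleleft,0,1\}$. We use strings $x,y\in\Lambda^k$, strings $u\in\Delta^k$, and \emph{intervals} $a,b\in\{\mathsf l,\mathsf m,\mathsf r\}^k$. Put $M(a):=\{j\mid a(j)=\mathsf m\}$. We need three pieces of notation.
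\begin{itemize}
\item ``$x\equiv\alpha$ on $a$'' means that $x(j)=\alpha$ for all $j\in M(a)$.
\item $a\prec b$ means that $a(j)b(j)\in\{\mathsf{ll},\mathsf{ml},\mathsf{rm},\mathsf{rr}\}$ for all $j$.
\item $a^{x,0}$ arises from $a$ by changing $\mathsf m$ to $\mathsf r$ in the rows with $x(j)\ne0$, and $a^{x,1}$ by changing $\mathsf m$ to $\mathsf l$ in the rows with $x(j)\ne1$.
\end{itemize}
The \emph{atoms} are
\[ S(x,y),\quad T(a,x),\quad C_\alpha(a),\quad P(a,b),\quad Q_p(\bar u,\bar a),\quad V(u). \]
Here $\alpha\in\Lambda$, $p$ is a state, and $\bar u,\bar a$ are $q$-tuples of strings. Let $X$ be a disjoint union with one summand for each predicate symbol, namely the product of the alphabets of its arguments. Then atoms are strings in $X^k$. The remaining strings will occur in no constraint.

We impose the following rules, where $t$ ranges over $[q]$.
\begin{enumerate}[label=(R\arabic*)]
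\item $T(a,x)\wedge S(x,y)\to T(a^{x,\varepsilon},y)$ for $\varepsilon\in\{0,1\}$.
\item $T(a,x)\to C_\alpha(a)$ if $x\equiv\alpha$ on $a$.
\item $C_\triangleright(a)\wedge C_\triangleright(b)\to P(a,b)$.
\item $P(a,b)\wedge C_\alpha(a')\wedge C_\beta(b')\to P(a',b')$ if $a\prec a'$ and $b\prec b'$.
\item $\neg(P(a,b)\wedge C_\alpha(a)\wedge C_\beta(b))$ if $\alpha\ne\beta$, and also if $M(a)\cap M(b)=\varnothing$.
\item $\bigwedge_tC_\triangleright(a_t)\to Q_{p_0}(\bar u,\bar a)$.
\item $Q_p(\bar u,\bar a)\wedge\bigwedge_tC_\alpha(a'_t)\to Q_{p'}(\bar u,\bar a')$ if $\alpha\in\{0,1\}$, the automaton moves from $p$ to $p'$ on $(\alpha,\delta_1,\dots,\delta_q)$, and for all $t$ we have $a_t\prec a'_t$ and $u_t\equiv\delta_t$ on $a'_t$.
\item $Q_p(\bar u,\bar a)\wedge\bigwedge_tC_\triangleleft(a'_t)\to\sigma(V(u_1),\dots,V(u_q))$ if $p$ is accepting for $L_\sigma$ and $a_t\prec a'_t$ for all $t$.
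\end{enumerate}
Fix the letters, states and relation occurring in a rule. Then its side conditions and the agreement of repeated arguments are checked in each row separately. Hence the rules form a scheme $\cS$.

\emph{Derivable atoms.} Fix an instance. We may assume that no string is pinned to both values. Call an atom other than a $V$-atom \emph{derivable} if it follows by (R1)--(R4), (R6) and (R7) from the atoms pinned to $1$. Derivable atoms are true in every solution that respects the pins. In (R5) and (R8), atoms other than $V$-atoms occur only as premises. So the instance is positive if and only if both of the following hold.
\begin{enumerate}[label=(\roman*)]
\item No derivable atom is pinned to $0$, and the derivable atoms do not violate (R5).
\item The pins on $V$-atoms are jointly satisfiable with the conclusions of all instances of (R8) that have derivable premises.
\end{enumerate}
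We say that the conclusions in (ii) are \emph{imposed}.

Every derivable atom has a derivation of polynomial size. Along applications of (R1), the interval changes at most $k$ times, and the second argument comes from a pin. So a shortest derivation of a $T$-atom or a $C$-atom is polynomial. A derivation of a $P$-atom or a $Q$-atom is a sequence of such atoms, together with derivations of the $C$-atoms used. Along $\prec$ each row moves only in the direction $\mathsf r,\mathsf m,\mathsf l$. Hence each interval argument changes at most $2k$ times, and a sequence without repetitions has length $O(k)$.

Thus derivability is in NP, and (i) can be tested with the oracle. From now on assume (i).

\emph{Chains.} An interval $a$ is a \emph{cell with label $\alpha$} if $C_\alpha(a)$ is derivable. A \emph{path} is a sequence of cells $a_0\prec\dots\prec a_i$ in which $a_0$ has label $\triangleright$. For any two paths $a_0,\dots,a_i$ and $b_0,\dots,b_i$, possibly equal, $P(a_i,b_i)$ is derivable. By (R5),
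\begin{equation}\label{eq:agree}
\text{$a_i$ and $b_i$ have the same unique label, and $M(a_i)\cap M(b_i)\ne\varnothing$.}
\end{equation}
So the sets $M(a_i)$ along a path are nonempty. They are pairwise disjoint by the definition of $\prec$. In particular a path has at most $k$ cells.

A \emph{chain} is a path whose labels spell $\triangleright v\triangleleft$ with $v\in\{0,1\}^*$. By \eqref{eq:agree} all chains have the same $v$. If there is a chain, put $m:=|v|$. Say that $u\in\Delta^k$ \emph{represents} $d\in\Delta^m$ if, for some chain $a_0,\dots,a_{m+1}$, we have $u\equiv d(i)$ on $a_i$ for all $i\in[m]$. By \eqref{eq:agree} a string represents at most one name. By disjointness every name is represented.

\emph{Proof of (b).} Call $\bar u$ \emph{forged} if some atom $Q_p(\bar u,\bar a)$ is pinned to $1$. There are at most as many forged tuples as pins. Rule (R7) never changes $\bar u$. So if $\bar u$ is not forged, a derivation of the premises of (R8) amounts to $q$ chains and a run of the automaton along them. In this case $\sigma(V(u_1),\dots,V(u_q))$ is imposed if and only if
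\begin{equation}\label{eq:std}
\text{each $u_t$ represents a name $d_t$, and $F(v)$ contains $\sigma(x_{d_1},\dots,x_{d_q})$.}
\end{equation}
On a forged tuple the constraints described by \eqref{eq:std} are imposed as well, and possibly others.

Let $H$ consist of the pins on $V$-atoms and all constraints imposed on forged tuples. If there is no chain, then (ii) says that $H$ is satisfiable, which the oracle decides.

Otherwise replace $V(u)$ in $H$ by $x_d$ whenever $u$ represents $d$, and regard the other atoms $V(u)$ as additional variables. The implications $x_d\to x_d$ and \eqref{eq:std} force $V(u)=V(u')$ whenever $u$ and $u'$ represent the same name. Since every name is represented, (ii) holds if and only if $F(v)\wedge H$ is satisfiable.

To compute $v$ and $H$ we need the existence of a chain, the letters of $v$, the letters of the names represented by polynomially many strings, and the constraints imposed on forged tuples. Each of these is obtained from NP queries, since chains and derivations have polynomial size.

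\emph{Proof of (a).} Let $k:=|v|+2=2^\lambda$. Index the rows by $z\in\{0,1\}^\lambda$ in lexicographic order. Put $y_i(z):=z(i)$ for $i\in[\lambda]$, and let $y_{\lambda+1}$ be the string $\triangleright v\triangleleft$. These strings are distinct. Pin the $\lambda+1$ atoms
\[ T(\mathsf m\cdots\mathsf m,\,y_1),\quad S(y_1,y_2),\ \dots,\ S(y_\lambda,y_{\lambda+1}) \]
to $1$. The derivable $T$-atoms are the atoms $T(a,y_i)$ in which $M(a)$ consists of the rows with a given prefix of length $i-1$, earlier rows are $\mathsf l$, and later rows are $\mathsf r$. For $i\le\lambda$ the string $y_i$ is not constant on $M(a)$, so (R2) applies only when $i=\lambda+1$.

The cells are therefore the intervals $\mathsf l^j\mathsf m\mathsf r^{k-1-j}$, labelled by the letters of $\triangleright v\triangleleft$. They form a single chain, (i) holds, and $H$ is empty. So the instance is positive if and only if $F(v)$ is satisfiable.
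\end{proof}

Rules (R1) and (R2) serve only to make the instance short. In Section~\ref{sec:finite} we use the following variant. A \emph{Horn clause} is a Boolean relation defined by $\bigwedge_{t\in B}z_t\to z_i$ or by $\neg\bigwedge_{t\in B}z_t$. Its \emph{body} is $B$, and in the first case its \emph{head} is $i$.

\begin{lma}\label{lma:horn}
Suppose all relations of $F$ are Horn clauses, and let $\cS_0$ consist of \textnormal{(R3)--(R8)}. Then all Boolean relations of $\cS_0$ are Horn clauses, and the following hold.
\begin{enumerate}
\item From $v$ one can compute in polynomial time an instance of $\ext(\cS_0)$ with exactly one pin of value $0$ that is positive if and only if $F(v)$ is satisfiable.
\item Proposition~\textnormal{\ref{prp:sim}(b)} holds for $\cS_0$ without an oracle, and $H$ consists of Horn clauses.
\end{enumerate}
\end{lma}

\begin{proof}
For (a), pin the cells $\mathsf l^j\mathsf m\mathsf r^{k-1-j}$ directly, with their labels. Also pin one $S$-atom to $0$; it occurs in no rule.

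For (b), note that now every cell comes from a pin. So there are only polynomially many derivable $P$-atoms, and for each $\bar u$ only polynomially many derivable $Q$-atoms. The questions about derivations and chains become reachability questions in graphs of polynomial size. Satisfiability of the Horn formula $H$ is decidable in polynomial time.
\end{proof}

\section{Proof of Theorem~\ref{thm:degrees}}\label{sec:hide}

For the usual encoding of a computation, $\sat^+(F)$ can ask about individual bits of that computation. In this section we build a family for which such questions reveal nothing. All sums are taken in the two-element field.

\begin{lma}\label{lma:matrix}
Let $N$ be a finite set, $T\subsetneq N$, and $g\in\{0,1\}^N$ with $\sum_ag_a=0$. Suppose entries $f_{ab}$ are given for $a\in T$ and $b\in N$ such that
\[ f_{aa}=0,\qquad f_{aa'}=f_{a'a},\qquad \textstyle\sum_bf_{ab}=g_a\qquad\text{for all }a,a'\in T. \]
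Then they extend to a symmetric $N\times N$ matrix with zero diagonal and row sums $g_a$.
\end{lma}

\begin{proof}
Fill in the columns in $T$ by symmetry, and fix $o\notin T$. For $a\notin T\cup\{o\}$ choose $f_{ao}=f_{oa}$ so that row $a$ has the right sum, setting all remaining entries to $0$. The entries of a symmetric matrix with zero diagonal add up to $0$. So row $o$ has the right sum too.
\end{proof}

\begin{prp}\label{prp:hide}
For every $L\in\nexp$ there is an automatic family $F$ with the following properties.
\begin{enumerate}
\item From $w$ one can compute in polynomial time a word $v$ such that $|v|+2$ is a power of $2$, and $w\in L$ if and only if $F(v)$ is satisfiable.
\item A polynomial-time algorithm with an \np{} oracle, given an instance of $\sat^+(F)$, either decides it or outputs a word that is in $L$ if and only if the instance is positive.
\end{enumerate}
\end{prp}

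\begin{proof}
\emph{A first family.} Let $L$ be accepted in nondeterministic time $2^{p(|w|)}$ for a polynomial $p$. Put
\[ L':=\{w10^j\mid w\in L,\ |w|+1+j\ge p(|w|)\}. \]
For $v\in\{0,1\}^m$ with $m\ge1$, consider a tape of $2^m$ cells with marked ends, holding $v(i)$ in cell $2^{i-1}$ and blanks elsewhere. There are a constant $c$ and a nondeterministic one-tape machine that stays on this tape and accepts in fewer than $c^m$ steps if and only if $v\in L'$. It first collects $v$ and then runs the machine for $L$. A large tape alphabet absorbs the constant factors.

Let $G(v)$ be the Cook--Levin formula for this computation \cite{Pa}. Name each variable by a time in base $c$, a cell number in base $2$, and a symbol. The clauses have bounded width and relate equal or consecutive times and cells. The initial row is described by a regular condition, since cell $2^{i-1}$ has its only nonzero digit in position $i$. So $G$ is an automatic family, and $G(v)$ is satisfiable if and only if $v\in L'$.

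By repeating literals we write every clause $C$ of $G(v)$ as
\[ \prod_{t=1}^q(x_{d_t}+e_t)=0,\qquad e_1,\dots,e_q\in\{0,1\}. \]

\emph{Sharing the variables.} Replace $x_d$ by $2^m$ \emph{shares} $y_{d,i}$ with $i\in\{0,1\}^m$, and think of $x_d$ as $\sum_iy_{d,i}$. Let $N:=(\{0,1\}^m)^q$. For a clause $C$ and $a=(a_1,\dots,a_q)\in N$ put
\[ g_{C,a}:=\prod_{t=1}^q\bigl(y_{d_t,a_t}+e_t\,[a_t=0\cdots0]\bigr), \]
where a bracketed condition has value $1$ if true and $0$ otherwise. Then
\begin{equation}\label{eq:sum}
\sum_{a\in N}g_{C,a}=\prod_{t=1}^q(x_{d_t}+e_t).
\end{equation}
Regard the elements of $N$ as $m$-digit numerals in base $2^q$, and let $\omega$ be the largest. Introduce variables $s_{C,a,b}$ for $a,b\in N$. Abbreviate $f_{C,a,b}:=s_{C,a,b}+s_{C,a,b-1}$, where $s_{C,a,-1}:=0$. Let $F(v)$ consist of the constraints
\begin{equation}\label{eq:F}
f_{C,a,a}=0,\qquad f_{C,a,b}=f_{C,b,a},\qquad s_{C,a,\omega}=g_{C,a}
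\end{equation}
for all clauses $C$ of $G(v)$ and all $a,b\in N$. Each involves at most $\max(4,q+1)$ variables. The names have a bounded number of tracks, and the conditions on them are regular. So $F$ is automatic.

The constraints \eqref{eq:F} say that $(f_{C,a,b})_{a,b}$ is symmetric, has zero diagonal, and has row sums $g_{C,a}$. By \eqref{eq:sum} and Lemma~\ref{lma:matrix} with $T=\varnothing$, the formula $F(v)$ is satisfiable if and only if $G(v)$ is. Padding $w$ to a suitable length gives (a).

\emph{Proof of (b).} Let $(v,H)$ be given, let $m:=|v|$, and let $\nu$ be one more than the number of variables in $H$. If $(q+1)\nu\ge2^m$, then $F(v)$ has size $2^{O(m)}$, which is polynomial in $\nu$. We write it out and ask the oracle.

Assume $(q+1)\nu<2^m$. For each clause $C$ of $G(v)$, let $T_C$ be the set of all $a$ such that some $s_{C,a,b}$ occurs in $H$. Let $F_H$ consist of the constraints \eqref{eq:F} with $a,b\in T_C$. It has $O(\nu^2)$ constraints and is computable in polynomial time. We claim that
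\begin{equation}\label{eq:local}
F(v)\wedge H\text{ is satisfiable}\iff G(v)\text{ and }F_H\wedge H\text{ are both satisfiable.}
\end{equation}

The implication from left to right is clear. For the converse, fix a satisfying assignment to the variables that occur in $F_H\wedge H$. It involves at most $\nu+q\nu<2^m$ shares, so every $x_d$ has an unassigned share. Assign the remaining shares so that their sums satisfy $G(v)$.

Now fix a clause $C$. By \eqref{eq:sum} we have $\sum_ag_{C,a}=0$. The variables $s_{C,a,b}$ assigned so far all have $a\in T_C$. Assign the remaining ones with $a\in T_C$ arbitrarily. Since $F_H$ holds and $|T_C|<|N|$, the resulting rows $f_{C,a,\cdot}$ meet the hypothesis of Lemma~\ref{lma:matrix}. Complete the matrix, and use its partial row sums as the values of the other $s_{C,a,b}$. Doing this for every $C$ satisfies $F(v)\wedge H$, which proves \eqref{eq:local}.

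The algorithm tests $F_H\wedge H$ with the oracle. It rejects if this formula is unsatisfiable, or if $v$ is not of the form $w10^j$ with $|v|\ge p(|w|)$. Otherwise it outputs $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Obtain $F$, $\cS$ and $\Gamma$ in turn from Propositions~\ref{prp:hide}, \ref{prp:sim} and~\ref{prp:transfer}. Parts (a) of the first two reduce $L$ to short instances of $\ext(\cS)$. Together with Proposition~\ref{prp:transfer}(a),(b), this gives item (a).

Composing Propositions~\ref{prp:transfer}(c), \ref{prp:sim}(b) and~\ref{prp:hide}(b) gives a polynomial-time algorithm with an NP oracle. On an instance of $\smp(\Gamma)$, it either rejects correctly or lists words that all lie in $L$ if and only if the instance is positive. This and Lemma~\ref{lma:expr} give item (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{clr:classes}]
Take a $\cC$-complete $L$. Hardness follows from Theorem~\ref{thm:degrees}(a). The graph of the algorithm in the previous proof lies in $\mathrm P^{\np}\subseteq\cC\cap\mathrm{co}\cC$. Its unique output can be quantified existentially or universally, as suits $\cC$. Each of the listed classes is closed under polynomially long conjunctions and disjunctions. Hence $\smp(\Gamma)\in\cC$, and $\expr(\Gamma)\in\mathrm{co}\cC$ by Lemma~\ref{lma:expr}.
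\end{proof}

\section{Three elements}\label{sec:three}

In this section we prove Theorem~\ref{thm:three}. We spread each letter of $X$ over several Boolean rows, and use a third element $\infty$ to discard strings that encode nothing.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The upper bounds follow from guessing a polymorphism and from Lemma~\ref{lma:expr}. By Propositions~\ref{prp:hide}(a) and~\ref{prp:sim}(a), there is a scheme $\cS$ over some $X$ whose short instances are NEXPTIME-hard. Add to $\cS$ the \emph{trivial pair} $(X,\{0,1\})$. This does not change the solutions.

\emph{The language.} Let $D:=\{0,1,\infty\}$. Choose a graph on a vertex set $[p]$, $p\ge3$, with more than $|X|$ edges and no nontrivial automorphism. For instance, join three long paths of different lengths at one end. Let $T\subseteq\{0,1\}^p$ consist of the unit vectors and the characteristic vectors of the edges. Identify $X$ with a set of edge vectors, and let $*$ be a further edge vector. Let $\one:=(1,\dots,1)\notin T$, and let $W$ be the set of tuples in $D^p$ that contain $\infty$.

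Relations $\rho_\tau\subseteq D^s$ for $\tau\in T$ and $\rho_\one\subseteq D^s$ define the \emph{guarded relation}
\[ \bigcup_{\tau\in T\cup\{\one\}}(\{\tau\}\times\rho_\tau)\ \cup\ (W\times D^s). \]
Its first $p$ coordinates are the \emph{guard}. Let $\Gamma$ consist of the following guarded relations.
\begin{itemize}
\item $\mathsf N$, with further coordinates $y_1,y_2,y_3$. For $\tau\in X$, $\rho_\tau$ is the graph of NAND on $\{0,1\}$. For $\tau\in T\setminus X$, $\rho_\tau=\{(0,0,0)\}$. The relation $\rho_\one$ says that $y_1=y_2=1$ implies $y_3=1$.
\item $\mathsf K_{\rho,\sigma}$ for $(\rho,\sigma)\in\cS$ of arity $r$, with further coordinates $y_{t,x}$ and $z_t$ for $t\in[r]$, $x\in X$. For $\tau\in X$, $\rho_\tau$ consists of the tuples given by
\[ y_{t,x}=[x_t=x],\qquad z_t=[x_t=\tau]\qquad\text{for }(x_1,\dots,x_r)\in\rho. \]
For $\tau\in T\setminus X$, $\rho_\tau$ consists of the single tuple with $y_{t,x}=0$ and $z_t=[\tau=*]$. The relation $\rho_\one$ says that if all $y_{t,x}$ are $1$, then $(z_1,\dots,z_r)\in\sigma$.
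\item $\mathsf A_e$ for $e\in\{0,1\}$, with further coordinates $(y,\gamma')\in D\times D^p$. For $\tau\in T$, $\rho_\tau=D\times\{\tau\}$. The relation $\rho_\one$ says that $y=e$ implies $\gamma'=\one$.
\end{itemize}

\emph{The reduction.} Take a short instance with pins $(c_1,b_1),\dots,(c_n,b_n)$ on $k$ rows. We may assume that the $c_i$ are distinct. On the rows $K:=[k]\times T$, define for $i\in[p]$, $B\subseteq[k]$ and $c\in X^k$ the strings
\[ g_i(j,\tau):=\tau(i),\qquad \hat B(j,\tau):=[j\in B\text{ and }\tau\in X],\qquad \tilde c(j,\tau):=[\tau\in\{c(j),*\}]. \]
They are pairwise distinct, and we call them \emph{valid}.

Choose distinct sets $B_1,\dots,B_\ell\subseteq[k]$ that separate the points of $[k]$, with $1\le\ell\le1+\log_2k$. They generate all subsets of $[k]$ under NAND. Let $a_{j,\tau}$, for $(j,\tau)\in K$, be the tuples with the columns
\[ g_1,\dots,g_p,\ \hat B_1,\dots,\hat B_\ell,\ \tilde c_1,\dots,\tilde c_n. \]
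Put $b:=(1,\dots,1,b_1,\dots,b_n)\in D^{p+\ell+n}$ and
\[ R:=\{a_{j,\tau}\mid(j,\tau)\in K\}\ \cup\ \Bigl(\bigl((W\cup\{\one\})\times D^{\ell+n}\bigr)\setminus\{b\}\Bigr). \]
Then $b\notin R$, and $R$ has polynomial size because $\ell+n=O(\log k)$. We show:
\begin{enumerate}[label=(\roman*)]
\item if the instance is positive, then the $a_{j,\tau}$ generate $b$;
\item if it is negative, then $R$ is pp-definable from $\Gamma$.
\end{enumerate}
In case (i), $R\ne\gen R$. In case (ii), $\gen R=R$, so the $a_{j,\tau}$ do not generate $b$. Hence (i) and (ii) give both lower bounds.

\emph{Proof of (i).} Let $h$ be a solution that respects the pins. Define $f\colon D^K\to D$ by
\[ f(g_i):=1,\qquad f(\hat B):=1,\qquad f(\tilde c):=h(c), \]
and let $f$ be $\infty$ on all other strings. It suffices to show that $f$ is a polymorphism.

Take strings that satisfy a relation of $\Gamma$. If one of the $p$ guard strings is not valid, the image lies in $W\times D^s$. So assume that all are valid. Then the guard lies in $T\cup\{\one\}$ in every row, and in particular is nonzero. In a row $(j,\tau)$ with $\tau$ the $i$th unit vector, $g_i$ is the only nonzero valid string. Hence the guard strings are a permutation of $g_1,\dots,g_p$. This permutation maps edges to edges, so it is trivial.

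Thus the image of the guard is $\one$, and in row $(j,\tau)$ the remaining strings lie in $\rho_\tau$. We must show that their image lies in $\rho_\one$.

For $\mathsf A_e$, the last $p$ strings are $g_1,\dots,g_p$, and their image is $\one$.

For the other relations, a string in a $y$-coordinate vanishes whenever $\tau\notin X$. If $f$ maps it to $1$, it therefore has the form $\hat B$. For $\mathsf N$, if the first two strings are $\hat B$ and $\hat B'$, then the third encodes $[k]\setminus(B\cap B')$ and is mapped to $1$.

For $\mathsf K_{\rho,\sigma}$, assume that all $y$-strings have the form $\hat B$. Their entries in row $(j,\tau)$ are the same for all $\tau\in X$, and they encode a tuple $(c'_1(j),\dots,c'_r(j))\in\rho$. Then the $z$-strings are $\tilde c'_1,\dots,\tilde c'_r$, and $(h(c'_1),\dots,h(c'_r))\in\sigma$.

\emph{Proof of (ii).} We use variables $y_B$ for $B\subseteq[k]$, variables $z_c$ for $c\in X^k$, and $p$-tuples of variables $\gamma_0,\dots,\gamma_{\ell+n}$. The free variables are $\gamma_0$ and
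\[ (w_1,\dots,w_{\ell+n}):=(y_{B_1},\dots,y_{B_\ell},z_{c_1},\dots,z_{c_n}). \]
Write $\gamma:=\gamma_{\ell+n}$. Let $\Psi$ be the pp-formula with the conjuncts
\begin{itemize}
\item $\mathsf A_{b(p+i)}(\gamma_{i-1},w_i,\gamma_i)$ for $i\in[\ell+n]$;
\item $\mathsf N(\gamma,y_B,y_{B'},y_{[k]\setminus(B\cap B')})$ for all $B,B'\subseteq[k]$;
\item $\mathsf K_{\rho,\sigma}\bigl(\gamma,(y_{(c'_t)^{-1}(x)})_{t,x},(z_{c'_t})_t\bigr)$ for all $(\rho,\sigma)\in\cS$ and all $c'_1,\dots,c'_r\in X^k$ that satisfy $\rho$.
\end{itemize}
We claim that $\Psi$ defines $R$. The first conjunct forces $\gamma_0\in W\cup\{\one\}\cup T$.

If $\gamma_0\in W$, choosing all $\gamma_i\in W$ satisfies $\Psi$. If $\gamma_0=\one$ and the free variables differ from $b$, let $i$ be least with $w_i\ne b(p+i)$. Choosing $\gamma_0=\dots=\gamma_{i-1}=\one$ and $\gamma_i,\dots,\gamma_{\ell+n}\in W$ satisfies $\Psi$.

If the free variables equal $b$, then $\gamma=\one$. The $\mathsf N$-conjuncts force $y_B=1$ for all $B$. By the $\mathsf K$-conjuncts, $c\mapsto z_c$ is then a solution that respects the pins. This contradicts our assumption.

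Finally let $\gamma_0=\tau\in T$. Then $\gamma=\tau$. If $\tau\notin X$, all $y_B$ are $0$ and all $z_c$ are $[\tau=*]$. If $\tau\in X$, then $B\mapsto y_B$ is a homomorphism of Boolean algebras, so $y_B=[j\in B]$ for some $j$. The trivial pair then forces $z_c=[c(j)=\tau]$. In both cases the free variables form a tuple $a_{j,\tau}$. Conversely, the values $\gamma_i=\tau$, $y_B=\hat B(j,\tau)$ and $z_c=\tilde c(j,\tau)$ satisfy all conjuncts. So $\Psi$ defines $R$.
\end{proof}

\section{Algebras with finitely many operations}\label{sec:finite}

In this section we prove Theorem~\ref{thm:ph}. Let $\cS$ be a scheme over $X$ whose Boolean relations are Horn clauses. The \emph{closure} of a set of strings in $X^k$ is its least superset $U$ with the following property. Whenever strings satisfy $\rho$ for some $(\rho,\sigma)\in\cS$ and those in the body of $\sigma$ lie in $U$, the one in the head lies in $U$; if $\sigma$ has no head, then $U=X^k$.

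A string $c$ lies in the closure of $\{c_1,\dots,c_n\}$ if and only if no solution maps all $c_i$ to $1$ and $c$ to $0$. Write $\textnormal{CL}(\cS)$ for the problem of deciding this.

\begin{lma}\label{lma:algebra}
There is a finite algebra $A$ with finitely many basic operations such that $\textnormal{CL}(\cS)$ is polynomial-time many-one reducible to $\smp(A)$. Conversely, every instance of $\smp(A)$ can in polynomial time be decided or turned into an equivalent instance of $\textnormal{CL}(\cS)$.
\end{lma}

\begin{proof}
Let $A$ be the disjoint union of $X$, a copy $X'=\{x'\mid x\in X\}$, and $\{\bot\}$. Fix $o\in X$. The basic operations are:
\begin{itemize}
\item all maps $A^2\to X'$;
\item $\kappa(z,y):=z$ if $y=o'$, and $\kappa(z,y):=\bot$ otherwise;
\item for each $(\rho,\sigma)\in\cS$ of arity $r$, an operation in $z_1,\dots,z_r,y$. It returns $x\in X$ if $y=x'$ and there is $(x_1,\dots,x_r)\in\rho$ such that $z_t=x_t$ for $t$ in the body, $z_t=x_t'$ for all other $t$, and $x=x_i$ in case $\sigma$ has head $i$. Otherwise it returns $\bot$.
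\end{itemize}
Consider generators in $A^k$ that distinguish any two coordinates. Operations of the first kind produce the indicator of each coordinate, and from these all of $(X')^k$.

We claim that the generated tuples without $\bot$ are exactly the generators without $\bot$, the tuples in $(X')^k$, and the closure of those generators that lie in $X^k$. All of these are generated, because operations of the third kind carry out the steps of the closure.

The converse follows by induction on terms. Operations of the first kind give tuples in $(X')^k$. If $\kappa(z,y)$ has no entry $\bot$, it equals $z$. If an operation of the third kind gives no entry $\bot$, its body arguments lie in $X^k$, and it has carried out a step of the closure.

To reduce $\textnormal{CL}(\cS)$ to $\smp(A)$, add generators from $(X')^k$ that distinguish the coordinates.

Conversely, take an instance of $\smp(A)$ with target $b$. Merge coordinates on which all generators agree, rejecting if $b$ differs on them. The operation $\kappa$ can then set any chosen coordinates to $\bot$ while keeping the others. So we may delete the coordinates where $b$ is $\bot$, accepting if none remain. By the claim, the instance is now either trivial or an instance of $\textnormal{CL}(\cS)$.
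\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ph}]
Let $L$ be $\cC$-complete. Take a one-tape alternating machine that decides $L$ in polynomial time, reading its input in a self-delimiting binary code followed by zeros. We may assume that each non-halting configuration has two successors. We may also assume that the states form $i$ consecutive groups, alternately existential and universal as prescribed by $\cC$, and that no transition leads to an earlier group.

For $v\in\{0,1\}^m$, let $F(v)$ have a variable for each configuration on $m$ cells and each time in $[m]$. The time is recorded by marking one position of the name. The clauses say:
\begin{itemize}
\item accepting configurations are true;
\item an existential configuration is true if one of its successors is true at the next time;
\item a universal configuration is true if both successors are true at the next time;
\item the initial configuration on $v$ is false at time $1$.
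\end{itemize}
Clauses that would leave the tape or exceed time $m$ are omitted. This is an automatic family of Horn clauses. If $v$ is the code of $w$, padded beyond the running time, then $F(v)$ is unsatisfiable if and only if $w\in L$.

Let $A$ be the algebra obtained from Lemmas~\ref{lma:horn} and~\ref{lma:algebra}. Then $\smp(A)$ is $\cC$-hard. By the same lemmas, it remains to show that unsatisfiability of $F(v)\wedge H$ is in $\cC$ when $H$ consists of Horn clauses.

For a list $E$ of variables, let $U(E)$ be the set of variables that follow from $E$ by the clauses of $F(v)$ that have a head. To test $x\in U(E)$, run the machine for at most $m$ steps from $x$, treating members of $E$ as accepting. A variable that names no configuration is in $U(E)$ only if it is in $E$. So this test is in $\cC$.

Let $H'$ be $H$ together with the headless clause of $F(v)$. The formula is unsatisfiable if and only if there is a sequence of distinct clauses of $H'$, ending in a headless one, such that each body lies in $U(E)$ for the list $E$ of earlier heads. This proves the bound for $\cC=\Sigma_i^p$.

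The formula is satisfiable if and only if there is a list $E$ of heads from $H'$ such that every clause of $H'$ has its head in $E$ or a body variable outside $U(E)$. This proves the bound for $\cC=\Pi_i^p$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:degrees} identifies the NP-hard Turing degrees of subpower membership and expressibility for fixed constraint languages. The SAT oracle is needed in our proof because forged constraints can form an arbitrary small formula.

\begin{prb}
Which problems in NEXPTIME that are not NP-hard are equivalent to some $\smp(\Gamma)$? Does Theorem~\ref{thm:degrees} hold on three elements?
\end{prb}

If $\Gamma$ contains all singleton unary relations and has a tractable constraint satisfaction problem, then $\smp(\Gamma)$ is in EXPTIME.

\begin{prb}
How hard can $\expr(\Gamma)$ be for such a language?
\end{prb}

The algebras in Theorem~\ref{thm:ph} are not semigroups, and this paper does not settle the following question from \cite{BKMS}.

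\begin{prb}
Is the SMP of every finite semigroup in P, NP-complete, or PSPACE-complete?
\end{prb}

\end{document}
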